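\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\bf Symmetry breaking for dead-core eternal solutions to a porous medium equation with strong nonhomogeneous absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-radial \emph{eternal solutions} with a dead core are constructed for
$$
\partial_t u-\Delta u^m+|x|^{\sigma}u^q=0 \;\;\text{ in }\;\; (0,\infty)\times\real^N,
$$
with $N\ge2$, $m>1$, $q\in(0,1)$ and the critical exponent $\sigma=2(1-q)/(m-1)$. They have the form $e^{-\alpha t}f(xe^{\beta t})$, where $f$ is supported in a compact convex set which does not contain the origin and $f^{(m-1)/2}$ is concave on that set. Such a profile is shown to exist if and only if $m+2q\le3$. For all $m>1$ and $q\in(0,1)$, it is also proved that radially symmetric dead-core solutions are unstable even within the threshold separating finite time extinction from the filling of the dead core. Arbitrarily small perturbations lying on this threshold tear their annular support open, and it never closes again.
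\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}
%%%%%%%%%%%%%%%%%%%%

This paper deals with non-negative solutions to the diffusion equation with strong absorption
\begin{equation}\label{eq1}
\partial_t u-\Delta u^m+|x|^{\sigma}u^q=0, \qquad (t,x)\in(0,\infty)\times\real^N,
\end{equation}
in the range
\begin{equation}\label{range.exp}
N\ge2,\qquad m>1, \qquad q\in(0,1), \qquad \sigma=\sigma_*:=\frac{2(1-q)}{m-1}.
\end{equation}
No radial symmetry is imposed on the solutions.

The role of $\sigma_*$ is seen by letting $\sigma$ vary. For $\sigma<\sigma_*$, all bounded solutions vanish in finite time \cite{BeSh22,IL23}. For $\sigma>\sigma_*$, those which are positive near the origin survive and approach a self-similar solution with algebraic decay \cite{ILS24}. For $\sigma=\sigma_*$, Eq.~\eqref{eq1} is invariant under a dilation which does not act on time, and the natural special solutions are the \emph{eternal} ones,
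\begin{equation}\label{SSS}
U(t,x)=e^{-\alpha t}f(xe^{\beta t}), \qquad \alpha=\frac{2\beta}{m-1},\qquad t\in\real.
\end{equation}
Their profiles solve
\begin{equation}\label{PE}
\Delta f^m+\alpha f-\beta x\cdot\nabla f-|x|^\sigma f^q=0 \quad\text{ in }\real^N.
\end{equation}
Two radially symmetric, compactly supported profiles are of particular importance.

$\bullet$ Iagar and Lauren\c{c}ot \cite{IL24} found a non-increasing profile $f^*$, positive at the origin, for a unique exponent $\beta^*>0$.

$\bullet$ For $m+q>2$, Iagar, Lauren\c{c}ot and S\'anchez \cite{ILS2} found a profile $f_*$ supported in an annulus, for a unique exponent $\beta_*>\beta^*$. The corresponding solution is a ring which contracts towards the origin and never reaches it.

Solutions with a dead core are of interest because of the dichotomy they delimit. A small initial condition supported away from the origin leads to extinction \cite{IL23}, while a large one invades the origin and then survives. The ring lies between these two behaviors, and its uniqueness makes it the natural candidate to describe the transition. That uniqueness, however, comes from a phase plane analysis and concerns only radial functions. The recent classifications of self-similar solutions in other ranges of exponents, see for instance \cite{IM26}, also rest on ordinary differential equations.

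We show here that the radial picture is misleading as soon as $N\ge2$. The ring is unstable within the transition, and there are dead-core eternal solutions of a different kind: convex \emph{droplets} which shrink while sliding towards the origin from one side.

\medskip

\noindent\textbf{Main results}. We begin with the objects to be constructed.

\begin{definition}\label{def.dcp}
(i) A \emph{dead-core profile} is a non-negative function $f\in C_c(\real^N\setminus\{0\})$, $f\not\equiv0$, which solves~\eqref{PE} in the sense of distributions for some $\beta\in\real$.

(ii) A non-negative function $u$ is \emph{root-concave} if, after modification on a null set, $\{u>0\}$ is an open convex set on which $u^{(m-1)/2}$ is concave.
\end{definition}

Integrating~\eqref{PE} shows that $\beta>0$ for every dead-core profile. A root-concave dead-core profile cannot be radially symmetric, since its support is convex and avoids the origin.

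\begin{theorem}\label{th.1}
Assume~\eqref{range.exp}. A root-concave dead-core profile exists if and only if
$$
m+2q\le3, \qquad\text{that is,}\qquad \sigma_*\ge1.
$$
In that case, it can be chosen invariant under the orthogonal maps fixing $e_1$, with support in the half-space $\{x_1\ge1\}$.
\end{theorem}

The range of Theorem~\ref{th.1} contains the whole range $m+q\le2$, which is not covered by \cite{ILS2}, as well as a part of the range $m+q>2$.

\begin{remark}\label{rem.1}
Rotations and the dilations $f\mapsto\lambda^{2/(m-1)}f(\cdot/\lambda)$ preserve~\eqref{PE}, and profiles with the same $\beta$ and disjoint supports can be added. Hence Theorem~\ref{th.1} provides dead-core profiles with any finite number of components, lying in arbitrarily prescribed directions.
\end{remark}

\begin{remark}\label{rem.2}
When $m+q=2$, Eq.~\eqref{eq1} has solutions for which $u^{m-1}$ is the positive part of a quadratic polynomial, as is known for $\sigma=0$ \cite{GV94}. A direct computation then gives an explicit droplet:
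$$
f(x)=\left[\frac{m-1}{\beta}\left(\frac{N(m-1)+2}{N(m-1)+4}-|x-e_1|^2\right)\right]_+^{1/(m-1)},\qquad \beta=\sqrt{2m[N(m-1)+2]}.
$$
\end{remark}

We turn to the Cauchy problem. We say that a solution \emph{fills the dead core} if $u(t,0)>0$ for some $t>0$. It then lies above a dilation of the eternal solution with profile $f^*$, and thus never vanishes identically. A solution which neither fills the dead core nor vanishes in finite time is called \emph{borderline}. The next two results hold in the whole range~\eqref{range.exp}.

\begin{theorem}\label{th.2}
Let $f$ be a radially symmetric dead-core profile, for instance the profile $f_*$ of \cite{ILS2}, and let $\varepsilon>0$. For every sufficiently small $z\in\real^N\setminus\{0\}$, there is a non-negative $u_0\in C_c(\real^N\setminus\{0\})$ with $\|u_0-f\|_\infty<\varepsilon$ whose solution $u$ is borderline and satisfies
\begin{equation}\label{tear}
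u(t,x)=0,\qquad t>0,\quad |x-z|\le|z|.
\end{equation}
Consequently, $x\cdot z\le Ce^{-\beta^*t}|x|$ on $\supp u(t)$ and, for all large $t$,
\begin{equation}\label{far}
\inf\{\|u(t)-h\|_\infty\ :\ h \text{ radially symmetric}\}\ge\tfrac12\|u(t)\|_\infty>0 .
\end{equation}
\end{theorem}

Thus adjusting the amplitude, which removes the obvious instability of the ring, is not enough to keep a solution close to it. The last result places the droplets on the threshold and describes borderline solutions issuing from off-center data.

\begin{theorem}\label{th.3}
Let $u_0\in C_c(\real^N\setminus\{0\})$ be non-negative, $u_0\not\equiv0$.
\begin{itemize}
\item[(a)] There is $\nu_*\in(0,\infty)$ such that the solution starting from $\nu u_0$ fills the dead core if and only if $\nu>\nu_*$. The solution $u$ starting from $\nu_*u_0$ is borderline. If $u_0$ is a dead-core profile, then $\nu_*=1$, and extinction occurs for every $\nu<1$.
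\item[(b)] If the convex hull of $\supp u_0$ does not contain the origin, then $u(t)$ vanishes on a fixed open cone with vertex at the origin for all $t>0$, and~\eqref{far} holds for all $t>0$.
\item[(c)] If $m+2q\le3$ and $u_0$ is root-concave, then $u(t)$ is root-concave for all $t>0$.
\end{itemize}
\end{theorem}

Part~(a) is a threshold property of the kind familiar for bistable reactions \cite{Zl06,DM10,LZ22}. It is included because the other statements rest on it. Three questions are not settled here: the existence of non-radial dead-core profiles when $m+2q>3$, the uniqueness of the droplet up to the invariances, and the convergence of root-concave borderline solutions to a droplet.

\medskip

\textbf{Comments on the techniques.} In the variables $(\ln|x|,x/|x|)$, a dead-core profile is a traveling pulse on a cylinder. Its speed is unknown and it is unstable, so that monotone iterations do not lead to it. We know of no variational formulation, and no phase plane is available.

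After some preliminaries in Section~\ref{sec.rc}, we construct approximate profiles in Section~\ref{sec.fp} as fixed points of a splitting scheme acting on convex bodies. Diffusion preserves the class by a theorem of Daskalopoulos, Hamilton and Lee \cite{DHL01}, and absorption preserves it when $\sigma\ge1$. Obtaining self-similar profiles from a fixed point theorem is a known strategy, see \cite{EMR05}, and so is the truncation of the domain for traveling waves, see \cite{BNS85}.

The main difficulty is to remove the truncation, because the limit might be a front with unbounded support instead of a pulse. This is ruled out in Section~\ref{sec.cs}. An unbounded limit would be asymptotic to a stationary cone, and a second limit taken at a larger scale would leave the same cone with the same speed. We show that the two cannot coexist, by means of a differential inequality comparing the gradient of the profile with the cone. Its proof doubles the variables, in the spirit of Korevaar's concavity maximum principle \cite{Ko83}.

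Section~\ref{sec.bs} is devoted to borderline solutions and uses Alexandrov's reflection principle, which is classical for the porous medium equation \cite{Va07}. The proofs of the theorems are completed in Section~\ref{sec.proofs}.

%%%%%%%%%%%%%%%%%%%%
\section{Root-concave functions}\label{sec.rc}
%%%%%%%%%%%%%%%%%%%%

We write $B_r=B(0,r)$ and set
$$
n:=m-1,\qquad \gamma:=N+\frac2n,\qquad b:=\frac{2m\gamma}{n},
$$
so that $\Delta|x|^{2m/n}=b|x|^{2/n}$ and, away from the origin, $\Delta|x|^{-\gamma}=b|x|^{-\gamma-2}$. For $u\ge0$ and $\lambda>0$, we define
$$
D_\lambda u(x):=\lambda^{2/n}u(x/\lambda),\qquad \omega(u):=\operatorname*{ess\,sup}_x\frac{u(x)^{n/2}}{|x|},
$$
and note that $\omega(D_\lambda u)=\omega(u)$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $N$, $m$ and $q$.

\subsection{Convex bodies}

To a root-concave function $u$ we associate $g=u^{n/2}$ and the convex set
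$$
K_u:=\overline{\{(x,y)\in\real^N\times\real\ :\ |y|<g(x)\}},\qquad u(x)=\frac1n\int_\real|y|^{2/n-1}\mathbf 1_{K_u}(x,y)\,dy .
$$
Observe that $K_{D_\lambda u}=\lambda K_u$. By Blaschke's selection theorem \cite{Sch}, a locally uniformly bounded sequence of root-concave functions has a subsequence converging in $L^1_{\rm loc}$ to a root-concave function. If the limit is not zero, the associated sets converge locally in the Hausdorff sense. Conversely, Hausdorff convergence of convex bodies implies $L^1$-convergence of the functions.

If $x_0\in\supp u$, then $g(x_0+s(x-x_0))\ge sg(x)$ for $s\in(0,1)$. Therefore
\begin{equation}\label{mono}
r\longmapsto r^{-\gamma}\int_{B(x_0,r)}u\,dx\quad\text{ is non-increasing.}
\end{equation}

\subsection{Diffusion and absorption}

Let $P_t$ be the semigroup of the porous medium equation $\partial_tu=\Delta u^m$. It is an order-preserving contraction in $L^1$, it conserves mass, and positivity sets do not decrease under it \cite{Va07}. It commutes with $D_\lambda$ and satisfies $P_t(au)=aP_{a^nt}u$ for $a>0$. We use the smoothing effect
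\begin{equation}\label{smooth}
\|P_tu\|_\infty\le Ct^{-N/(Nn+2)}\|u\|_1^{2/(Nn+2)}
\end{equation}
and its weighted form \cite{BCP84}: if $M:=\sup_{r\ge1}r^{-\gamma}\int_{B_r}u\,dx$, then
\begin{equation}\label{BCP}
P_tu(x)\le Ct^{-N/(Nn+2)}M^{2/(Nn+2)}(1+|x|)^{2/n},\qquad 0<t\le cM^{-n}.
\end{equation}
Since $n\sigma/2=1-q$, the flow of $\partial_tu=-k|x|^\sigma u^q$ at time $\tau$ is $A_{(1-q)k\tau}$, where
$$
(A_su)^{n/2}:=\big(g^\sigma-s|x|^\sigma\big)_+^{1/\sigma},\qquad g=u^{n/2}.
$$

\begin{lemma}\label{lem.rc}
If $u$ is bounded, compactly supported and root-concave, then so is $P_tu$ for $t>0$. If $\sigma\ge1$, then so is $A_su$ for $s\ge0$.
\end{lemma}

\begin{proof}
The first statement is proved in \cite{DHL01} when, in addition, $u^n$ is smooth up to the boundary of its support and has a non-vanishing gradient there. Such functions are dense. Indeed, $K_u$ is a limit of polytopes $\{a_i\cdot x+b_i|y|\le c_i \text{ for all } i\}$, and each of them is the limit as $j\to\infty$ of the convex bodies
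$$
\Big\{\sum_i e^{j(a_i\cdot x-c_i)}\cosh(jb_iy)\le1\Big\}.
$$
On the boundary of such a body, $y^2$ is a smooth non-degenerate function of $x$ by the implicit function theorem. We conclude with the $L^1$-contraction.

For the second statement, the set associated to $A_su$ is the closure of
$$
\{(x,y)\ :\ (|y|^\sigma+s|x|^\sigma)^{1/\sigma}<g(x)\},
$$
which is convex for $\sigma\ge1$.
\end{proof}

The next lemma applies both to the porous medium equation and to Eq.~\eqref{eq1}. We set $t_0:=1/(8nb)$.

\begin{lemma}\label{lem.bar}
Let $u$ be a solution with $\omega(u(0))\le L$ and $\supp u(0)\subset\{r\le|x|\le R\}$. Then, for $0\le t\le t_0/L^2$,
$$
\omega(u(t))\le(L^{-2}-nbt)^{-1/2}\le2L,\qquad \supp u(t)\subset\{r/2\le|x|\le2R\}.
$$
\end{lemma}

\begin{proof}
For $x_0\in\real^N$ and $a>0$, the function $(a^{-2}-nbt)^{-1/n}|x-x_0|^{2/n}$ solves the porous medium equation until it blows up. It lies above $u$ at $t=0$ if $x_0=0$ and $a=L$. It also does if $a=2L$ and either $|x_0|\le r/2$ or $|x_0|\ge2R$. The comparison principle gives the result.
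\end{proof}

\subsection{An extended profile equation}

The construction first leads to the equation
\begin{equation}\label{EPE}
\Delta f^m+\beta\Big(\frac2nf-x\cdot\nabla f\Big)+\mu f-k|x|^\sigma f^q=0,
\end{equation}
with $\beta\in\real$, $\mu\ge0$ and $k\ge0$. Its weak form is $\mathcal E(f,\varphi)=0$, where
$$
\mathcal E(f,\varphi):=\int\big[f^m\Delta\varphi+\beta f(\gamma\varphi+x\cdot\nabla\varphi)+\mu f\varphi-k|x|^\sigma f^q\varphi\big]\,dx .
$$
It is invariant under $D_\lambda$. If $f$ is a locally bounded solution in an open set, then $\Delta f^m=\operatorname{div}(\beta xf)+h$ with $h$ locally bounded. Elliptic regularity shows that $f$ is locally H\"older continuous, that $f^m\in C^1$, and that $f$ is smooth where $f>0$ and $x\ne0$. All these estimates are uniform for locally bounded families. In particular, $L^1_{\rm loc}$-convergence of such solutions implies locally uniform convergence, and $C^3_{\rm loc}$-convergence where the limit is positive and $x\ne0$.

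%%%%%%%%%%%%%%%%%%%%
\section{An auxiliary fixed point problem}\label{sec.fp}
%%%%%%%%%%%%%%%%%%%%

Throughout Sections~\ref{sec.fp} and~\ref{sec.cs}, we assume that $\sigma\ge1$. A function is called \emph{axisymmetric} if it is invariant under the orthogonal maps fixing $e_1$. For a compactly supported, axisymmetric and root-concave function $u\not\equiv0$, we set
$$
\xi(u):=\min\{x_1\ :\ x\in\supp u\}.
$$
By convexity and symmetry, $\xi(u)e_1\in\supp u$. When $\xi(u)>0$, we also have $\omega(u)=\max_{K_u}y/x_1$.

\subsection{Existence of a fixed point}

Let $R\ge8$ and $\tau\in(0,t_0]$. We denote by $\mathcal X$ the set of axisymmetric root-concave functions $u\not\equiv0$ such that
$$
\supp u\subset\overline{B_R},\qquad \xi(u)=1,\qquad \omega(u)=1.
$$
For $u\in\mathcal X$, we define $Tu$ in four steps.
\begin{itemize}
\item[1.] \emph{Diffusion.} Set $u^{(1)}:=P_\tau u$. By Lemma~\ref{lem.bar}, $\xi^{(1)}:=\xi(u^{(1)})\in[1/2,1]$ and $\omega(u^{(1)})\le1+C\tau$.
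\item[2.] \emph{Truncation.} Set $u^{(2)}:=u^{(1)}\mathbf 1_{B_{R\xi^{(1)}}}$.
\item[3.] \emph{Normalization of the height.} Set $u^{(3)}:=e^{\mu\tau}A_{(1-q)k\tau}u^{(2)}$, where $\mu\ge0$ and $k\ge0$ are determined by $\mu k=0$ and $\omega(u^{(3)})=1$. Thus $k=0$ if $\omega(u^{(2)})\le1$, and otherwise $(1-q)k\tau=\omega(u^{(2)})^\sigma-1$. In particular $k\le C$.
\item[4.] \emph{Dilation.} Set $Tu:=D_\lambda u^{(3)}$, where $\lambda=e^{\beta\tau}:=1/\xi(u^{(3)})$.
\end{itemize}
Lemma~\ref{lem.rc} and the inequality $\xi(u^{(3)})\ge\xi^{(1)}$ show that $T$ maps $\mathcal X$ into itself. It is continuous in $L^1$, because $\xi$ and $\omega$ are continuous along Hausdorff convergent sequences of bodies with $\xi\ge1/2$. Notice also that $\lambda\le2$, and that $\lambda\ge1$ when $k=0$.

\begin{lemma}\label{lem.fp}
The map $T$ has a fixed point in $\mathcal X$.
\end{lemma}

\begin{proof}
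We identify $u$ with the support function of $K_u$. The conditions defining $\mathcal X$ are the symmetries together with
$$
K_u\subset\overline{B_R}\times\real,\qquad \min_{K_u}x_1=1,\qquad \max_{K_u}(y-x_1)=0,
$$
and they are preserved by convex Minkowski combinations. By the Brunn-Minkowski inequality and Blaschke's theorem, $\mathcal X_v:=\{u\in\mathcal X:|K_u|\ge v\}$ is a compact convex subset of $C(\mathbb S^N)$. It is non-empty for small $v>0$.

On $\mathcal X$, the concave function $u^{n/2}$ has its supremum in $[1,R]$. Hence $|K_u|$ and $\|u\|_1$ are comparable, with constants depending on $R$. Let $\|u\|_1\to0$, with $R$ and $\tau$ fixed. Then $\omega(u^{(2)})\to0$ by~\eqref{smooth}, so that $k=0$, $\lambda\ge1$ and $\mu\to\infty$. Moreover, \eqref{mono} gives
$$
\|u^{(2)}\|_1\ge\int_{B(\xi^{(1)}e_1,1)}u^{(1)}\,dx\ge(3R)^{-\gamma}\|u\|_1 .
$$
Thus $\|Tu\|_1/\|u\|_1\to\infty$, and there is a small $v_1>0$ such that $|K_{Tu}|\ge|K_u|$ whenever $|K_u|\le v_1$. By compactness, $v_2:=\min_{\mathcal X_{v_1}}|K_{Tu}|>0$. Then $\mathcal X_{\min\{v_1,v_2\}}$ is invariant under $T$, and Schauder's theorem applies.
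\end{proof}

\subsection{Uniform estimates}

\begin{lemma}\label{lem.est}
If $R$ is large and $\tau$ is small, depending only on $N$, $m$ and $q$, then every fixed point $u$ of $T$ satisfies
$$
|\beta|+\mu+k\le C,\qquad \int_{B(e_1,1)}u\,dx\ge c.
$$
\end{lemma}

\begin{proof}
\textbf{Step~1. Upper bounds for $\beta$ and $\mu$.} Let $\psi_1:=|x|^{-\gamma-1}$. For $t\le\tau$, the support of $P_tu$ avoids $B_{1/2}$ and $(P_tu)^m\le4|x|^2P_tu$. Since $\Delta\psi_1=C|x|^{-2}\psi_1$, we obtain $\int u^{(1)}\psi_1\le e^{C\tau}\int u\psi_1$. Therefore
$$
\int u\psi_1\,dx=\lambda^{-1}\int u^{(3)}\psi_1\,dx\le e^{(-\beta+\mu+C)\tau}\int u\psi_1\,dx,
$$
that is,
\begin{equation}\label{e1}
\beta\le\mu+C.
\end{equation}

Next, let $a:=\gamma+1/4$ and $\psi:=(|x|^{-a}-(R/2)^{-a})_+$. This function is subharmonic away from the origin and is supported in the closure of the truncation ball. Hence
\begin{equation}\label{e2}
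\int u^{(2)}\psi\,dx\ge\int u\psi\,dx,
\end{equation}
while $u^{(3)}=D_{1/\lambda}u$ gives
\begin{equation}\label{e3}
\int u^{(3)}\psi\,dx=\lambda^{1/4}\int u\big(|x|^{-a}-(\lambda R/2)^{-a}\big)_+dx .
\end{equation}
Assume that $\mu>0$, so that $k=0$ and $\lambda\ge1$. By~\eqref{mono}, $\|u\|_1\le CR^\gamma\int u\psi$. It then follows from~\eqref{e2} and~\eqref{e3} that
$$
e^{\mu\tau}\le\lambda^{1/4}\big(1+CR^{-1/4}\ln\lambda\big).
$$
Thus $\mu\le\beta/2$ for large $R$. Together with~\eqref{e1}, this gives $\mu\le C$ and $\beta\le C$. These two bounds also hold when $\mu=0$.

\medskip

\textbf{Step~2. Non-degeneracy.} Truncation and absorption decrease a function, so $u\le D_\lambda e^{\mu\tau}P_\tau u$. Iterating, we find
$$
u\le e^{\mu j\tau}D_{\lambda^j}P_{t_j}u,\qquad t_j:=\tau\sum_{i=0}^{j-1}e^{n\mu i\tau}\ge j\tau .
$$
For small $\tau$, we can choose $j$ with $t_j\in[t_0/2,t_0]$. Since $\omega(u)=1$, we obtain $\omega(P_{t_j}u)\ge c$. Moreover, $P_{t_j}u$ vanishes in $B_{1/2}$. Hence~\eqref{BCP} shows that $\sup_{r\ge1}r^{-\gamma}\int_{B_r}u\ge c$, and~\eqref{mono} turns this into $\int_{B(e_1,1)}u\ge c$.

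\medskip

\textbf{Step~3. Lower bound for $\beta$.} Assume that $\lambda<1$. We have
$$
u^{(2)}-u^{(3)}\le k\tau|x|^\sigma(u^{(2)})^q\le C\tau|x|^{2/n}\mathbf 1_{\{|x|\ge1/2\}},
$$
and $|x|^{2/n-a}$ is integrable at infinity. By~\eqref{e2}, \eqref{e3} and Step~2,
$$
\lambda^{1/4}\int u\psi\,dx\ge\int u\psi\,dx-C\tau\ge(1-C\tau)\int u\psi\,dx .
$$
Hence $\beta\ge-C$.
\end{proof}

\subsection{Passage to the limit}

We fix sequences $R_j\to\infty$ and $\tau_j\to0$, and corresponding fixed points $u_j$. After extracting a subsequence, $(\beta_j,\mu_j,k_j)$ converges to a triple $(\beta,\mu,k)$ with $\mu k=0$. From now on, \eqref{EPE} and $\mathcal E$ refer to this triple. We shall need limits of $u_j$ at two different scales.

\begin{lemma}\label{lem.lim}
Let $r_j\ge1$ be such that $D_{1/r_j}u_j\to h$ in $L^1_{\rm loc}$ and $R_j\xi_j^{(1)}/r_j\to\varrho\in[0,\infty]$. Then $h=0$ a.e.\ outside $B_\varrho$, and $h$ solves~\eqref{EPE} in $B_\varrho$. Moreover, $\mathcal E(h,\varphi)\ge0$ for all non-negative $\varphi\in C_c^\infty(\real^N)$.
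\end{lemma}

\begin{proof}
Diffusion and absorption commute with dilations. To lighten the notation, we drop the index $j$ and let $u$, $u^{(1)}$, $u^{(2)}$, $u^{(3)}$ denote the functions after dilation by $1/r_j$. Adding the contributions of the four steps, we get
\begin{align*}
\int(u^{(1)}-u^{(2)})\varphi\,dx&=\int_0^\tau\!\!\int(P_tu)^m\Delta\varphi\,dx\,dt-k\int_0^\tau\!\!\int|x|^\sigma\big(A_{(1-q)kt}u^{(2)}\big)^q\varphi\,dx\,dt\\
&\quad+(e^{\mu\tau}-1)\int u^{(2)}\varphi\,dx+\int u^{(3)}\big[\lambda^\gamma\varphi(\lambda x)-\varphi(x)\big]\,dx .
\end{align*}
All the functions involved are bounded by $C|x|^{2/n}$. The functions $P_tu$, $t\le\tau$, converge weakly to $h$ by the porous medium equation. Being root-concave, they converge in $L^1_{\rm loc}$, uniformly in $t$. Since $\lambda\to1$, we have $u^{(3)}\to h$. The functions $u^{(2)}$ and $A_{(1-q)kt}u^{(2)}$ differ from $u^{(3)}$ by $O(\tau)$, locally uniformly.

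After division by $\tau$, the right-hand side therefore tends to $\mathcal E(h,\varphi)$. The left-hand side is non-negative if $\varphi\ge0$, and it vanishes for large $j$ if $\supp\varphi\subset B_\varrho$. Finally, $u^{(3)}$ vanishes outside the truncation ball.
\end{proof}

Taking $r_j=1$ and a further subsequence, we obtain $u_j\to f$, where $f$ is a continuous, axisymmetric and root-concave solution to~\eqref{EPE} in $\real^N$ such that
\begin{equation}\label{fprop}
f\not\equiv0,\qquad e_1\in\supp f\subset\{x_1\ge1\},\qquad \omega(f)\le1 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%
\section{Compactness of the support}\label{sec.cs}
%%%%%%%%%%%%%%%%%%%%

This section is devoted to the following result.

\begin{proposition}\label{prop.cs}
We have $k>0$ and $\mu=0$, and $f$ is compactly supported.
\end{proposition}

\subsection{Behavior at infinity}

We fix a smooth radial function $\chi$ with $\mathbf 1_{B_1}\le\chi\le\mathbf 1_{B_2}$.

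\begin{lemma}\label{lem.k}
We have $k>0$, and hence $\mu=0$.
\end{lemma}

\begin{proof}
Assume that $k=0$ and set $w:=|x|^{-2/n}f\le1$. Since $f$ vanishes near the origin, we may use the test function $|x|^{-\gamma}\chi(x/s)$, which gives
$$
b\int_{B_s}w^m\frac{dx}{|x|^N}\le C\int_{B_{2s}\setminus B_s}(w^m+w)\frac{dx}{|x|^N}.
$$
The right-hand side is bounded, so $w^m|x|^{-N}$ is integrable. By H\"older's inequality, the right-hand side then tends to zero as $s\to\infty$. Thus $f\equiv0$, contradicting~\eqref{fprop}.
\end{proof}

As $s\to\infty$, the sets $K_f/s$ converge to the recession cone of $K_f$. Hence $D_{1/s}f$ converges locally uniformly to a root-concave function $\Phi$, homogeneous of degree $2/n$, which solves
\begin{equation}\label{cone}
\Delta\Phi^m=k|x|^\sigma\Phi^q\quad\text{ in }\real^N .
\end{equation}

\begin{lemma}\label{lem.Phi}
If $\Phi\equiv0$, then $f$ is compactly supported.
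\end{lemma}

\begin{proof}
Otherwise $K_f$ contains a half-cylinder, so $\|f\|_1=\infty$. The test function $\chi(x/s)$ and~\eqref{mono} give, for large $s$,
$$
k\int_{B_s}|x|^\sigma f^q\,dx\le C\int_{B_{2s}}f\,dx\le C\int_{B_s}f\,dx .
$$
This is impossible, since $\Phi\equiv0$ implies that $|x|^\sigma f^{q-1}\to\infty$ as $|x|\to\infty$ in $\{f>0\}$.
\end{proof}

\emph{In the rest of this section, we assume for contradiction that $\Phi\not\equiv0$.} We set
$$
g:=f^{n/2},\qquad G:=\Phi^{n/2},\qquad \Omega:=\{f>0\},\qquad \Gamma:=\{\Phi>0\},\qquad V:=|x|^{-2m/n}\Phi^m .
$$
The set $\Gamma$ is an open convex cone containing $e_1$, and $G\le|x|$. The function $V$ is homogeneous of degree zero and solves
\begin{equation}\label{sphere}
\Delta_{\mathbb S}V+bV=kV^{q/m}\quad\text{ on }\mathbb S^{N-1}.
\end{equation}

\subsection{A second profile}

The supports of the functions $u_j$ are bounded, so these functions must leave the cone at some larger scale. This produces a second profile with the same speed $\beta$.

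\begin{lemma}\label{lem.outer}
There are $\varrho\in(0,\infty]$ and a root-concave solution $h$ to~\eqref{EPE} in $B_\varrho$ such that $h<\Phi$ in $\Gamma\cap B_\varrho$ and $D_sh\to\Phi$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $\Theta:=\int_{B_1}\Phi\,dx>0$ and $\Theta_j(r):=r^{-\gamma}\int_{B(e_1,r)}u_j\,dx$. The function $\Theta_j$ is continuous and non-increasing, and it tends to zero at infinity. By~\eqref{mono} applied to $f$, we have $\lim_j\Theta_j(r)\ge\Theta$ for each $r>0$. We can thus choose $r_j\to\infty$ with $\Theta_j(r_j)=\Theta/2$. Along a subsequence, Lemma~\ref{lem.lim} provides $h$ and $\varrho$ with
\begin{equation}\label{half}
\int_{B_1}h\,dx=\frac\Theta2,\qquad 0\in K_h .
\end{equation}
In particular $\varrho>0$.

Let $X\in K_h$, and write $X=\lim X_j$ with $r_jX_j\in K_{u_j}$. For $s>0$, the points $(1-s/r_j)(e_1,0)+sX_j$ belong to $K_{u_j}$ for large $j$. Hence $(e_1,0)+sX\in K_f$, so $X$ lies in the recession cone of $K_f$. This proves that $h\le\Phi$.

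Since $0\in K_h$, the functions $D_sh$ increase as $s\to\infty$ to a homogeneous solution $\tilde\Phi$ to~\eqref{cone} with $0\not\equiv\tilde\Phi\le\Phi$. Let $\tilde V$ be the corresponding solution to~\eqref{sphere}. Green's formula gives
$$
\int_{\mathbb S^{N-1}}\big(\tilde V^{q/m}V-V^{q/m}\tilde V\big)=0 .
$$
The integrand is non-negative, and it vanishes only where $\tilde V=0$ or $\tilde V=V$. As $\Gamma$ is connected and both functions are continuous, $\tilde\Phi=\Phi$.

Finally, we apply the strong maximum principle in the connected set $\{h>0\}\cap B_\varrho$. Either $h<\Phi$ there, and we are done, or $h=\Phi$ there. In the latter case, $h=\Phi\mathbf 1_{B_\varrho}$ by continuity, and~\eqref{half} forces $\varrho<\infty$. Choose a non-negative $\vartheta\in C_c^\infty(\real)$ with $\vartheta'(0)<0$ and set $\varphi_\delta(x):=\vartheta((|x|-\varrho)/\delta)$. Then
$$
\lim_{\delta\to0}\delta\,\mathcal E(h,\varphi_\delta)=\vartheta'(0)\int_{\partial B_\varrho}\Phi^m<0,
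$$
which contradicts Lemma~\ref{lem.lim}.
\end{proof}

\subsection{Two differential inequalities}

We set
$$
\ell:=1+\frac2n,\qquad \beta':=\frac\beta m,\qquad \kappa:=\frac{nk}{2m}>0,\qquad F(x,y):=\kappa|x|^\sigma y^{1-\sigma}.
$$
In $\Omega$, Eq.~\eqref{EPE} becomes
\begin{equation}\label{geq}
g^2\Delta g+\ell g|\nabla g|^2+\beta'(g-x\cdot\nabla g)=F(x,g).
\end{equation}
The function $G$ solves~\eqref{geq} in $\Gamma$, with $G-x\cdot\nabla G=0$. Since $\sigma\ge1$, the function $F$ is convex and homogeneous of degree one on $\real^N\times(0,\infty)$. Hence
\begin{equation}\label{Fconv}
DF(x,y)\cdot(x',y')\le F(x',y')
\end{equation}
for $x\ne0$ and $y,y'>0$. We introduce the operator
$$
\mathcal A_g\vartheta:=g^2\Delta\vartheta+\big((2+2\ell)g\nabla g-\beta'x\big)\cdot\nabla\vartheta ,
$$
and define $\mathcal A_G$ in the same way.

The profile $f$ need not lie below $\Phi$, so the difference $G-g$ may change sign. Concavity provides a substitute which does have a sign:
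$$
\eta(x):=\inf_{z\in\Gamma}\frac{z\cdot\nabla g(x)}{G(z)},\qquad x\in\Omega .
$$

\begin{lemma}\label{lem.eta}
The function $\eta$ is continuous, $\eta\ge1$, and
\begin{equation}\label{etaineq}
\mathcal A_g\eta+\kappa(\eta-1)\le0\quad\text{ in }\Omega
\end{equation}
in the viscosity sense. Moreover, either $\eta>1$ in $\Omega$, or $g<G$ in $\Omega$.
\end{lemma}

\begin{proof}
\textbf{Step~1. The infimum is attained in $\Gamma$.} By the definition of the recession cone, $g(x+sz)\ge g(x)+sG(z)$ for $x\in\Omega$, $z\in\Gamma$ and $s>0$. Hence $\eta\ge1$.

Assume that $z_0\cdot\nabla g(x)=0$ for some $z_0\in\partial\Gamma\setminus\{0\}$. Then $G(z)\le|\nabla g(x)|\,|z-z_0|$ for all $z$. On the other hand, by concavity, $G$ is at least a fixed multiple of $r$ on a fixed proportion of $B(z_0,r)$ for small $r$. Testing~\eqref{cone} with $\chi((z-z_0)/r)$, we find that $r^{2q/n}=O(r^{2/n})$ as $r\to0$, which is false.

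Thus $z\cdot\nabla g(x)>0$ on $\overline\Gamma\setminus\{0\}$. Since $G$ vanishes on $\partial\Gamma$, the infimum is attained in $\Gamma$. Locally uniformly in $x$, it may be taken over a compact subset of $\Gamma\cap\mathbb S^{N-1}$, so $\eta$ is continuous.

\medskip

\textbf{Step~2. The inequality.} Let a smooth function $\vartheta$ touch $\eta$ from below at $x\in\Omega$, and let $z\in\Gamma$ be a minimizer. By homogeneity, we may normalize $z$ so that
$$
\vartheta(x)G(z)=g(x).
$$
In what follows, $g$ and $\vartheta$ are evaluated at $x$, and $G$ at $z$. The function
$$
(x',z')\longmapsto z'\cdot\nabla g(x')-\vartheta(x')G(z')
$$
has a local minimum, equal to zero, at $(x,z)$. Therefore
\begin{equation}\label{first}
z\cdot\nabla g=g,\qquad \nabla g=\vartheta\nabla G,\qquad D^2g\,z=G\nabla\vartheta .
\end{equation}
Taking the Laplacian with respect to a common translation of $x'$ and $z'$, we also get
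\begin{equation}\label{second}
z\cdot\nabla\Delta g+2\Delta g\ge G\Delta\vartheta+2\nabla\vartheta\cdot\nabla G+\vartheta\Delta G .
\end{equation}
We now differentiate~\eqref{geq} in the direction $z$ and use~\eqref{first}:
$$
g^2(z\cdot\nabla\Delta g+2\Delta g)+\ell g|\nabla g|^2+G(2\ell g\nabla g-\beta'x)\cdot\nabla\vartheta=DF(x,g)\cdot(z,g).
$$
By~\eqref{first} and the equation for $G$,
$$
g^2\nabla G=Gg\nabla g,\qquad g^2\vartheta\Delta G+\ell g|\nabla g|^2=\vartheta^3F(z,G),\qquad F(z,g)=\vartheta^{1-\sigma}F(z,G).
$$
Inserting~\eqref{second} and using~\eqref{Fconv}, we arrive at
\begin{equation}\label{key}
G\,\mathcal A_g\vartheta+(\vartheta^3-\vartheta^{1-\sigma})F(z,G)\le DF(x,g)\cdot(z,g)-F(z,g)\le0 .
\end{equation}
Since $\vartheta(x)\ge1$ and $F(z,G)/G=\kappa(|z|/G)^\sigma\ge\kappa$, this proves~\eqref{etaineq}.

\medskip

\textbf{Step~3. The alternative.} By the strong maximum principle for viscosity supersolutions \cite{Ca58}, either $\eta>1$ or $\eta\equiv1$ in $\Omega$. In the second case, we use~\eqref{key} with $\vartheta\equiv1$ at an arbitrary $x\in\Omega$. Equality then holds in its last inequality, which means that
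$$
|z|^\sigma=|x|^\sigma+\sigma|x|^{\sigma-2}x\cdot(z-x).
$$
This forces $z$ to be a positive multiple of $x$. Thus $\Omega\subset\Gamma$ and $x\cdot\nabla g=G$ in $\Omega$. The ray through $x\in\Omega$ enters $\Omega$ at a point $s_0x$ with $s_0\in(0,1)$, where $g$ vanishes. Integrating along the ray, we obtain $g(x)=(1-s_0)G(x)<G(x)$.
\end{proof}

We next restrict attention to a smaller cone $\Sigma:=\{x\ne0:V(x)\ge\varepsilon\}$. Since $D_{1/s}f\to\Phi$, the set $\Sigma\cap\{|x|\ge r\}$ is contained in $\Omega$ for large $r$. On it,
\begin{equation}\label{close}
\frac{|g-G|}{|x|}+|\nabla g-\nabla G|\longrightarrow0\quad\text{ as }|x|\to\infty .
\end{equation}

\begin{lemma}\label{lem.bars}
There are $\varepsilon\in(0,V(e_1))$, $r_1>0$ and $r_2\in(0,\varrho)$ with the following properties.
\begin{itemize}
\item[(a)] The function $\phi:=1-\varepsilon/V$ satisfies $\mathcal A_g\phi+\kappa\phi>0$ in $\Sigma\cap\{|x|\ge r_1\}$.
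\item[(b)] The function $\psi:=1-h^{n/2}/G$ is positive in $\Sigma\cap\{|x|\le r_2\}$ and tends to zero at the origin in this set. For every $s>0$, the function $\psi_s:=\psi(\cdot/s)$ is smooth and satisfies $\mathcal A_g\psi_s+\kappa\psi_s\le0$ in $\Sigma\cap\{r_1\le|x|\le sr_2\}$.
\item[(c)] There is a positive continuous function $\zeta$ on $\Sigma\cap\{|x|\ge r_1\}$ which tends to zero at infinity and satisfies $\mathcal A_g\zeta+\kappa\zeta\le0$ in the viscosity sense.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $2+2\ell=4m/n$, a function $\vartheta$ which is homogeneous of degree zero satisfies
$$
\mathcal A_G\vartheta=G^2\Big(\Delta_{\mathbb S}\vartheta+\frac2V\nabla V\cdot\nabla\vartheta\Big)\quad\text{ on }\Gamma\cap\mathbb S^{N-1}.
$$
Hence, by~\eqref{sphere},
$$
\mathcal A_G\phi=\varepsilon G^2\,\frac{kV^{q/m}-bV}{V^2}.
$$
This is positive where $V\le V_0:=(k/(2b))^{m/(m-q)}$. Where $V\ge V_0$, it is at least $-\varepsilon b/V_0$, while $\phi\ge1-\varepsilon/V_0$. So $\mathcal A_G\phi+\kappa\phi>0$ on the compact set $\Sigma\cap\mathbb S^{N-1}$ if $\varepsilon$ is small. We fix such an $\varepsilon$, and (a) follows from homogeneity and~\eqref{close}.

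\medskip

(b) Positivity and the limit at the origin come from Lemma~\ref{lem.outer}. Writing $\rho=1-\psi$ and inserting $\rho G$ into~\eqref{geq}, we find
\begin{equation}\label{psieq}
\rho^2G^2\Delta\psi+\big((2+2\ell)\rho^2G\nabla G-\beta'x-\ell\rho G^2\nabla\psi\big)\cdot\nabla\psi+\frac{\rho^{1-\sigma}-\rho^3}{1-\rho}\,\frac{F(x,G)}{G}\,\psi=0 .
\end{equation}
On the larger cone $\{V\ge\varepsilon/2\}$, we have $\psi(s\,\cdot)\to0$ in $C^3_{\rm loc}$ as $s\to0$. After this rescaling, \eqref{psieq} is therefore a linear, uniformly elliptic equation for $\psi$ with uniformly smooth coefficients. Harnack's inequality and the Schauder estimates give
\begin{equation}\label{harn}
|x|\,|\nabla\psi|+|x|^2|D^2\psi|\le C_0\psi
\end{equation}
in $\Sigma$ near the origin, for some constant $C_0$. Combining~\eqref{psieq} and~\eqref{harn}, we get
$$
\mathcal A_G\psi=-\Big((2+\sigma)\frac{F(x,G)}G+o(1)\Big)\psi\le-2\kappa\psi\quad\text{ in }\Sigma\cap\{|x|\le r_2\}
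$$
for small $r_2$. This inequality and~\eqref{harn} are invariant under dilations, so they hold for $\psi_s$ in $\Sigma\cap\{|x|\le sr_2\}$. By~\eqref{close}, $|(\mathcal A_g-\mathcal A_G)\psi_s|\le\kappa\psi_s$ there for $|x|\ge r_1$, where $r_1$ is large and independent of $s$.

\medskip

(c) If $\eta>1$, we take $\zeta:=\eta-1$ and use Lemma~\ref{lem.eta}. It tends to zero at infinity because $\eta\le x\cdot\nabla g/G\to1$ by~\eqref{close}. Otherwise $g<G$, and we take $\zeta:=1-g/G$. This function solves~\eqref{psieq}, and the proof of (b) applies at infinity instead of the origin.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.cs}}

For large $s$, consider the compact set $\mathcal R_s:=\Sigma\cap\{r_1\le|x|\le sr_2\}$. The function $Z_s:=\zeta+\psi_s$ is positive and continuous on $\mathcal R_s$. As $\psi_s$ is smooth, Lemma~\ref{lem.bars} shows that
\begin{equation}\label{Zs}
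\mathcal A_gZ_s+\kappa Z_s\le0
\end{equation}
in the interior of $\mathcal R_s$, in the viscosity sense. On the two spherical parts of $\partial\mathcal R_s$, we have
$$
Z_s\ge c_0:=\min\Big\{\min_{\Sigma\cap\partial B_{r_1}}\zeta,\ \min_{\Sigma\cap\partial B_{r_2}}\psi\Big\}>0,
$$
and $c_0$ does not depend on $s$. On the other hand,
$$
Z_s(\sqrt s\,e_1)=\zeta(\sqrt s\,e_1)+\psi(e_1/\sqrt s)\longrightarrow0\quad\text{ as }s\to\infty .
$$
We fix $s$ so large that $Z_s(\sqrt s\,e_1)<c_0\phi(e_1)$.

Let $a$ be the largest number such that $a\phi\le Z_s$ in $\mathcal R_s$. Then $0<a<c_0$. Since $\phi\le1$, and $\phi=0$ on the lateral boundary, $a\phi$ touches $Z_s$ from below at an interior point. At that point, \eqref{Zs} gives $\mathcal A_g\phi+\kappa\phi\le0$, contradicting Lemma~\ref{lem.bars}~(a).

Hence $\Phi\equiv0$, and Proposition~\ref{prop.cs} follows from Lemmas~\ref{lem.k} and~\ref{lem.Phi}. \qed

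%%%%%%%%%%%%%%%%%%%%
\section{Borderline solutions}\label{sec.bs}
%%%%%%%%%%%%%%%%%%%%

We return to the whole range~\eqref{range.exp} and consider non-negative initial conditions $u_0\in C_c(\real^N\setminus\{0\})$. The Cauchy problem for Eq.~\eqref{eq1} has a unique bounded weak solution with $\nabla u^m\in L^2_{\rm loc}$ \cite[Theorem~1.1]{ILS24}. The comparison principle and the $L^1$-contraction hold, also in subdomains \cite{Ot96}. Bounded solutions have an interior modulus of continuity depending only on local bounds for $u$ and for the absorption term \cite{DB83}.

Consequently, solutions depend continuously on uniformly bounded data in $L^1$, locally uniformly in $(0,\infty)\times\real^N$. In particular, filling the dead core is an open property. Comparison with a dilation of the eternal solution with profile $f^*$ also gives
\begin{equation}\label{shrink}
\supp u(t)\subset B(0,Ce^{-\beta^*t}),
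\end{equation}
with $C$ depending on $u_0$.

\subsection{The threshold}

\begin{lemma}\label{lem.crit}
(a) If $\omega(u(t))<b^{-1/(2+\sigma)}$ for some $t\ge0$, then $u$ vanishes in finite time and does not fill the dead core.

(b) There is $L_0=L_0(N,m,q)$ such that, if $u$ does not fill the dead core, then $\omega(u(t))\le L:=\max\{L_0,2\omega(u_0)\}$ for all $t\ge0$.

(c) The solution starting from $\nu u_0$ fills the dead core for large $\nu$, unless $u_0\equiv0$.
\end{lemma}

\begin{proof}
(a) The function $w(t)|x|^{2/n}$ solves~\eqref{eq1} if $w'=bw^m-w^q$. It vanishes in finite time when $bw^{m-q}<1$ initially, and $m-q=n(2+\sigma)/2$. A solution which fills the dead core never vanishes, so (a) follows by comparison.

\medskip

(c) For $A>0$, the function $A^{-1}u(A^{-n}t,x)$ solves~\eqref{eq1} with the absorption multiplied by $A^{q-m}$. As this coefficient tends to zero, the solution with a fixed non-zero initial condition converges locally uniformly to that of the porous medium equation. The latter is eventually positive at the origin. Taking $A=\nu$ proves (c).

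\medskip

(b) Let $T$ be the supremum of the times up to which $\omega(u)\le L$, and assume that $T<\infty$. By Lemma~\ref{lem.bar}, the support of $u(T)$ is a compact subset of $\real^N\setminus\{0\}$ and $\omega(u(T))=L$. This supremum is attained, and after a dilation we may assume that it is attained at a point $x_0$ of the unit sphere.

We rescale as in (c) with $A=L^{2/n}$. The new function $\tilde u$ satisfies $\omega(\tilde u)\le1$ on $[0,\tilde T]$ and $\tilde u(\tilde T,x_0)=1$. Moreover, $\tilde T\ge t_0$ by Lemma~\ref{lem.bar}, since $\omega(\tilde u(0))\le1/2$. The interior modulus of continuity gives $\tilde u(\tilde T)\ge1/2$ on $B(x_0,c)$, with $c$ independent of $L\ge1$. By the argument for (c), $\tilde u$ fills the dead core if $L_0$ is large.
\end{proof}

\begin{proposition}\label{prop.thr}
Let $u_0\not\equiv0$, and let $\nu_*$ be the infimum of the numbers $\nu>0$ for which the solution $u_\nu$ starting from $\nu u_0$ fills the dead core. Then $\nu_*\in(0,\infty)$ and $u_{\nu_*}$ is borderline.
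\end{proposition}

\begin{proof}
Lemma~\ref{lem.crit} shows that $\nu_*\in(0,\infty)$. By openness, $u:=u_{\nu_*}$ does not fill the dead core, so that $\omega(u(t))\le L$ for all $t$ and some $L$.

Assume that $u(T)\equiv0$ for some $T>0$. For $\nu>\nu_*$ close to $\nu_*$, let $T_\nu\le T$ be the largest time up to which $\omega(u_\nu)\le L+1$. By Lemma~\ref{lem.bar}, $T_\nu$ is bounded away from zero and the supports of $u_\nu(T_\nu)$ lie in a fixed compact subset of $\real^N\setminus\{0\}$. Continuous dependence then gives
$$
\omega(u_\nu(T_\nu))\le\omega(u(T_\nu))+o(1)\quad\text{ as }\nu\searrow\nu_* .
$$
Hence $T_\nu=T$ for $\nu$ close to $\nu_*$, and $\omega(u_\nu(T))\to0$. By Lemma~\ref{lem.crit}~(a), such a solution $u_\nu$ does not fill the dead core, contradicting the definition of $\nu_*$.
\end{proof}

\begin{lemma}\label{lem.amp}
Let $f$ be a dead-core profile. The solution starting from $\nu f$ fills the dead core if $\nu>1$ and vanishes in finite time if $\nu<1$.
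\end{lemma}

\begin{proof}
Let $U$ be given by~\eqref{SSS} and set $a:=\omega(f)^{-\sigma}$, so that $|x|^\sigma U^q\ge aU$. Define $v(t,x):=A(t)U(s(t),x)$, where
$$
A'=a(A^m-A^q),\qquad s'=A^n,\qquad A(0)=\nu,\qquad s(0)=0 .
$$
Then
$$
\partial_tv-\Delta v^m+|x|^\sigma v^q=(A^q-A^m)\big(|x|^\sigma U^q-aU\big).
$$
If $\nu<1$, then $v$ is a supersolution and $A$ vanishes in finite time. If $\nu>1$, then $v$ is a subsolution and $\omega(v(t))=A(t)^{n/2}\omega(f)$ is unbounded. We conclude with Lemma~\ref{lem.crit}~(b).
\end{proof}

\subsection{Reflections}

\begin{lemma}\label{lem.refl}
Let $|e|=1$ and $\lambda>0$, and let $x^*$ denote the reflection of $x$ across the hyperplane $\{x\cdot e=\lambda\}$. Assume that $u_0(x)\le u_0(x^*)$ whenever $x\cdot e>\lambda$. If $u$ does not fill the dead core, then $u(t,2\lambda e)=0$ for all $t>0$.
\end{lemma}

\begin{proof}
In the half-space $\{x\cdot e>\lambda\}$, we have $|x^*|<|x|$. Hence $u(t,x^*)$ is a supersolution to Eq.~\eqref{eq1} there, and it agrees with $u$ on the boundary. By comparison, $u(t,x)\le u(t,x^*)$ in this half-space. In particular, $u(t,2\lambda e)\le u(t,0)=0$.
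\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{th.1}, \ref{th.2} and~\ref{th.3}}\label{sec.proofs}
%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{th.1}]
Assume that $\sigma\ge1$. By~\eqref{fprop} and Proposition~\ref{prop.cs}, $f$ is a non-zero, compactly supported solution to~\eqref{EPE} with $\mu=0$ and $k>0$. With $A:=k^{-1/(m-q)}$, the function $Af$ solves~\eqref{PE} with exponent $A^n\beta$. It is root-concave, axisymmetric and supported in $\{x_1\ge1\}$, as required.

Conversely, let $f$ be a root-concave dead-core profile and recall that $\beta>0$. After a rotation, we may assume that $r:=\max\{x_1:x\in\supp f\}>0$. For small $d>0$, let $E:=\{f>0\}\cap\{x_1>r-d\}$. We test~\eqref{PE} with smooth convex approximations of $(x_1-r+d)_+$. The diffusion term is non-negative, so that, with constants now depending on $f$,
$$
\beta(r-d)\int_Ef\,dx\le Cd\int_Ef^q\,dx\le Cd\,|E|^{1-q}\Big(\int_Ef\,dx\Big)^q .
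$$
The convex set $E$ contains a ball of radius $cd$, and concavity gives $f^{n/2}\ge c\operatorname{dist}(\cdot,\partial E)$ in $E$. Thus $f^{n/2}\ge cd$ on the image of $E$ under the homothety of ratio $1/2$ about the center of that ball. Therefore $\int_Ef\ge cd^{2/n}|E|$, and we obtain $d^\sigma\le Cd$ for all small $d$. Hence $\sigma\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.2}]
We regard $f$ as a function of the radius, extended by zero to negative values, and introduce the eccentric ring
$$
f_z(x):=\min\{f(s)\ :\ |x-z|-|z|\le s\le|x|\}.
$$
It is continuous, $f_z\le f$, and $f_z\to f$ uniformly as $z\to0$. Let $\nu_z$ be the threshold given by Proposition~\ref{prop.thr} for $f_z$. By Lemma~\ref{lem.amp} and comparison, $\nu_z\ge1$. The same lemma and the openness of filling show that $\nu_z\to1$ as $z\to0$. Thus, for small $z$, the function $u_0:=\nu_zf_z$ satisfies $\|u_0-f\|_\infty<\varepsilon$, and its solution $u$ is borderline.

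Let $|e|=1$ and $0<\lambda\le z\cdot e$. If $x\cdot e>\lambda$, then $|x^*|\le|x|$ and $|x^*-z|\ge|x-z|$. The interval defining $f_z(x^*)$ is therefore contained in the one defining $f_z(x)$, and so $u_0(x)\le u_0(x^*)$. By Lemma~\ref{lem.refl}, $u(t,2\lambda e)=0$ for all $t>0$. Together with the origin, these points $2\lambda e$ make up the closed ball of center $z$ and radius $|z|$. This proves~\eqref{tear}.

On $\supp u(t)$ we thus have $2x\cdot z\le|x|^2\le Ce^{-\beta^*t}|x|$ by~\eqref{shrink}. For large $t$, \eqref{tear} and~\eqref{shrink} also show that $u(t)$ vanishes on the whole ray through $z$. Every radially symmetric function $h$ then satisfies $\|h\|_\infty\le\|u(t)-h\|_\infty$, and~\eqref{far} follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.3}]
Part~(a) follows from Proposition~\ref{prop.thr}, Lemma~\ref{lem.amp} and the comparison principle.

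For (b), the unit vectors $e$ such that $x\cdot e<0$ on $\supp u_0$ form a non-empty open subset of the sphere. For such $e$, Lemma~\ref{lem.refl} applies with every $\lambda>0$. Hence $u(t)$ vanishes on the cone they generate, and~\eqref{far} follows as above.

For (c), let $v_\tau$ start from $\nu_*u_0$, evolve by the porous medium equation on each interval $(j\tau,(j+1)\tau)$, and jump by $A_{(1-q)\tau}$ at the times $j\tau$, $j\ge1$. By Lemma~\ref{lem.rc}, $v_\tau(t)$ is root-concave. Since $v_\tau(t)\le P_t(\nu_*u_0)$, these functions lie in a compact subset of $L^1$ for $t\in[0,T]$. For a test function $\varphi$, the integral $\int v_\tau\varphi$ varies by $O(|t-s|+\tau)$ between the times $s$ and $t$. A subsequence therefore converges in $L^1$, uniformly on $[0,T]$, as $\tau\to0$.

The jumps decrease $\int v_\tau^{m+1}$, so the energy inequality bounds $\nabla v_\tau^m$ in $L^2((0,T)\times\real^N)$. Writing each jump as the time integral of the absorption term, as in Lemma~\ref{lem.lim}, we see that the limit is a weak solution to Eq.~\eqref{eq1}. By uniqueness it is $u$, and $u(t)$ is root-concave as a limit of root-concave functions.
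\end{proof}

\end{document}
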